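# A Short Proof that Automatic Differentiation in PCF is Almost Everywhere Correct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazza and Pagani proved that, in PCF with real numbers, forward and reverse mode automatic differentiation compute the gradient of a program wherever it exists, except within a countable union of negligible zero sets. We give a short proof of their theorem. A terminating computation, run with its arithmetic left unevaluated, turns the program into a first-order expression after finitely many sign tests. The same steps can be performed on the differentiated program, and at any input where the tests have the same outcomes. A program can only ever test countably many expressions, and the theorem follows. The proof uses no logical relation, no denotational model and no approximation of fixpoints.

## 1. Introduction

Automatic differentiation (AD) turns a program $M$, computing a partial function $[\![M]\!]:\mathbb R^n\rightharpoonup\mathbb R$, into a program $\mathit{grad}(M)$ meant to compute $\nabla[\![M]\!]$. When $M$ is a composition of differentiable primitives, the chain rule guarantees that it does. When $M$ branches, it need not [2]. For example,

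$$\mathsf{if}\ x=0\ \mathsf{then}\ 0\ \mathsf{else}\ x$$

computes the identity, but AD differentiates the branch that is taken and returns $0$ at the origin. The natural question is therefore the size of the set $\mathrm{Fail}(M)$ of points where the gradient exists and AD does not return it.

Mazza and Pagani [12] answered this question for $\mathsf{PCF}_{\mathsf R}$, a language with real numbers, higher-order functions and general recursion. Their main result [12, Theorem 42] is the following.

> *If the primitives are admissible then, for every program $M$ and both modes of AD, $\mathrm{Fail}(M)$ is a quasivariety, and in particular has Lebesgue measure zero.*

A quasivariety is a set covered by countably many zero sets of nonzero compositions of primitives. Their proof approximates programs by simply-typed terms, transports these approximations along AD, and invokes the correctness of AD for the simply-typed $\lambda$-calculus. It then bounds the exceptional set with a logical predicate, which requires a theory of "completely quasicontinuous" maps and finite approximations of fixpoints.

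We reprove the result (Theorem 10) by examining a single computation. Suppose that $M$ terminates on input $\mathbf r$. Repeat the computation on the open term $M$, leaving arithmetic unevaluated and consulting $\mathbf r$ only to resolve conditionals. This tests the signs of finitely many first-order expressions $g_1,\dots,g_m$ and ends with a first-order expression $e$. Three observations complete the argument.

1. AD commutes with these steps, so at $\mathbf r$ it returns $\nabla e(\mathbf r)$.
2. If each $g_j$ has constant sign near $\mathbf r$, the same steps show that $M$ and $e$ agree near $\mathbf r$. The answer of AD is then correct.
3. Otherwise $\mathbf r$ is a zero of some $g_j$ that is not identically zero. The $g_j$ are written with the finitely many symbols of $M$, so they come from a countable set that does not depend on $\mathbf r$.

The induction is on the length of the computation, so no property has to be defined at higher types or shown to survive limits. Unfolding a fixpoint is a step like any other.

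**Related work.** Almost-everywhere correctness goes back to Joss [6], for forward mode in a first-order imperative language. The main simplification of [12] known to us is due to Huot, Lew, Mansinghka and Staton [5], following [8, 9]. They construct the category of $\omega$PAP spaces, prove it adequate for a call-by-value PCF, and show by a logical relation that forward mode AD computes an "intensional derivative". Their primitives are piecewise analytic. This allows discontinuous primitives, which we do not treat, whereas admissible primitives need not be analytic. Sheneman [14] argues with locally constant execution traces, but takes the measure-zero bound from [5]. Lucatelli Nunes and Vákár [10] treat both modes by logical relations, with tests that are undefined at zero, so that no failure set arises.

The ingredients of our proof are not new. Reducing a program to a first-order trace at a given input is the *symbolic evaluation* of Abadi and Plotkin [1], who use it for a first-order language with partial tests. Mak, Ong, Paquet and Wagner [11] use symbolic execution of a higher-order recursive language to prove almost-everywhere differentiability, without considering AD. Commuting AD with reduction in order to reach the first-order case is the method of Brunel, Mazza and Pagani [4] for simply-typed terms. Counting computation paths is familiar from the model of Blum, Shub and Smale [3]. Our contribution is to show that a minimal form of these ideas yields the whole theorem.

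**Contents of the paper.** Sect. 2 recalls the setting of [12] and checks the chain rule. Sect. 3 shows that AD is correct at generic points, and Sect. 4 that the other points form a quasivariety. Sect. 5 draws some further consequences. The only result about rewriting that we quote is confluence, and no result of [12] is used.

**Notations.** We write $\mathbf r=(r_1,\dots,r_n)$, and similarly for other sequences. A partial function is *differentiable at* $\mathbf r$ if it is defined on a neighborhood of $\mathbf r$ and has a total derivative at $\mathbf r$. It is *nonzero* if it takes some value other than $0$.

## 2. PCF with Real Numbers

### 2.1 Terms and Semantics

The types and terms of $\mathsf{PCF}_{\mathsf R}$ are

$$
\begin{aligned}
A,B&::=\mathsf R\mid A\to B\mid A_1\times\dots\times A_k,\\
M,N,P&::=y\mid\phi(M_1,\dots,M_k)\mid\lambda y.M\mid MN\mid\langle M_1,\dots,M_k\rangle\mid\pi_iM\mid\mathsf{if}(P,M,N)\mid\mathsf{fix}\,f.M.
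\end{aligned}
$$

Typing is as usual, with guards of type $\mathsf R$ and fixpoints at arrow types. It plays no role in the proof. Each function symbol $\phi$ has an arity $k\ge0$ and denotes a *primitive function* $[\![\phi]\!]:\mathbb R^k\rightharpoonup\mathbb R$. The symbols include addition, multiplication, and a nullary *numeral* for each real number. We identify a vector with its tuple of numerals.

Let $b(q):=1$ if $q\le0$ and $b(q):=2$ if $q>0$. Reduction $\to$ applies the following rules in arbitrary contexts. The first three we call *structural*:

$$
(\lambda y.M)N\to M\{N/y\},\qquad
\pi_i\langle M_1,\dots,M_k\rangle\to M_i,\qquad
\mathsf{fix}\,f.M\to M\{\lambda y.(\mathsf{fix}\,f.M)y\,/f\}.
$$

The other two act on numerals:

$$
\phi(q_1,\dots,q_k)\to[\![\phi]\!](q_1,\dots,q_k),\qquad
\mathsf{if}(q,M_1,M_2)\to M_{b(q)}.
$$

In the rule for $\phi$, the value must be defined and $\phi$ must not itself be a numeral.

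**Definition 1 (program, expression).** Fix variables $x_1,\dots,x_n$ of type $\mathsf R$, called *inputs*, which are never bound. A *program* is a term of type $\mathsf R$ whose free variables are inputs. An *expression* is a program of the form

$$e,g::=x_i\mid\phi(e_1,\dots,e_k).$$

We write $\mathcal E(M)$ for the set of expressions all of whose function symbols, numerals included, occur in $M$. Since $M$ contains finitely many symbols, $\mathcal E(M)$ is countable.

**Proposition 2 (confluence [7]).** *Every combinatory reduction system that is orthogonal, i.e., left-linear and non-overlapping, is confluent. In particular, $\to$ is confluent.*

A program thus defines a partial function: $[\![M]\!](\mathbf r)=q$ if and only if $M\{\mathbf r/\mathbf x\}\to^*q$. We write $\Downarrow M$ for its domain and $\mathrm d(M)$ for the set of points where it is differentiable. For an expression, $[\![e]\!]$ is the evident composition of primitives, and we abbreviate it to $e$.

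### 2.2 Automatic Differentiation

Each $k$-ary symbol $\phi$ comes with $k$-ary symbols $\partial_1\phi,\dots,\partial_k\phi$, which denote the partial derivatives of $[\![\phi]\!]$ wherever these exist. The transformation $\mathbf D$ replaces the type $\mathsf R$ by $\mathsf R\times\mathsf R^n$ in forward mode, and by $\mathsf R\times(\mathsf R\to\mathsf R^n)$ in reverse mode. It sends each variable to itself, retyped, and commutes with abstraction, application, tuples, projections and fixpoints. The remaining clauses are

$$
\begin{aligned}
\mathbf D(\mathsf{if}(P,M,N))&:=\mathsf{if}(\pi_1\mathbf D(P),\mathbf D(M),\mathbf D(N)),\\
\mathbf D(\phi(M_1,\dots,M_k))&:=\bigl(\lambda z_1\dots z_k.\langle\phi(\pi_1\mathbf z),\tau_\phi\rangle\bigr)\,\mathbf D(M_1)\cdots\mathbf D(M_k),
\end{aligned}
$$

where $\pi_1\mathbf z$ stands for $\pi_1z_1,\dots,\pi_1z_k$ and

$$
\tau_\phi:=\sum_{i=1}^k\partial_i\phi(\pi_1\mathbf z)\cdot\pi_2z_i\quad\text{(forward)},\qquad
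\tau_\phi:=\lambda a.\sum_{i=1}^k(\pi_2z_i)\bigl(\partial_i\phi(\pi_1\mathbf z)\cdot a\bigr)\quad\text{(reverse)}.
$$

Sums and scalar multiples at type $\mathsf R^n$ are componentwise, and the empty sum is the zero vector.

Let $\iota_i:=\lambda a.\langle0,\dots,a,\dots,0\rangle$, with $a$ in position $i$. For $\mathbf r\in\mathbb R^n$, let $\mathbf D_{\mathbf r}(M)$ be $\mathbf D(M)$ with each $x_i$ replaced by $\langle r_i,\iota_i1\rangle$ in forward mode, and by $\langle r_i,\iota_i\rangle$ in reverse mode. Then

$$
\mathit{grad}(M)(\mathbf r):=\pi_2\mathbf D_{\mathbf r}(M)\quad\text{(forward)},\qquad
\mathit{grad}(M)(\mathbf r):=(\pi_2\mathbf D_{\mathbf r}(M))\,1\quad\text{(reverse)}.
$$

Everything below applies to either mode. The set to be bounded is

$$\mathrm{Fail}(M):=\{\mathbf r\in\mathrm d(M)\mid\mathit{grad}(M)(\mathbf r)\not\to^*\nabla[\![M]\!](\mathbf r)\}.$$

### 2.3 Primitive Functions and Quasivarieties

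**Definition 3 (admissibility, quasivariety [12]).** A function is *basic* if it is obtained from primitives and projections by composition. The primitives are *admissible* if every basic function is continuous on its domain and every nonzero basic function has a zero set of measure zero. A *quasivariety* is a subset of a countable union of zero sets of nonzero basic functions.

In order to apply the chain rule, we adopt the usual convention:

**(D)** Each primitive is differentiable at every point of its domain.

By induction, every expression then has an open domain and is differentiable on it. Convention (D) is not stated in [12], but the proof there uses its consequences: open domains in Lemma 17(3), and correctness of AD on expressions as a case of Proposition 9. We show in Sect. 4 that some such assumption is indispensable, and that (D) can be replaced by the weakest possible one.

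**Lemma 4 (chain rule).** *If the expression $e$ is defined at $\mathbf r$, then $\pi_1\mathbf D_{\mathbf r}(e)\to^*e(\mathbf r)$ and $\mathit{grad}(e)(\mathbf r)\to^*\nabla e(\mathbf r)$.*

*Proof.* Say that a closed term $u$ *represents* $\mathbf v\in\mathbb R^n$ if $u\to^*\mathbf v$ (forward), or if $u\,a\to^*a\mathbf v$ for every numeral $a$ (reverse). It suffices to show, by induction on $e$, that $\mathbf D_{\mathbf r}(e)\to^*\langle e(\mathbf r),u\rangle$ with $u$ representing $\nabla e(\mathbf r)$.

For $e=x_i$ this holds by definition. Let $e=\phi(e_1,\dots,e_k)$, and let $\mathbf D_{\mathbf r}(e_i)\to^*\langle q_i,u_i\rangle$ be given by the induction hypothesis. Put $c_i:=\partial_i[\![\phi]\!](\mathbf q)$. Then $\mathbf D_{\mathbf r}(e)\to^*\langle e(\mathbf r),u\rangle$, where $u$ is $\sum_ic_i\cdot u_i$ (forward) or $\lambda a.\sum_iu_i(c_i\cdot a)$ (reverse). In both cases $u$ represents $\sum_ic_i\nabla e_i(\mathbf r)=\nabla e(\mathbf r)$. ∎

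## 3. Soundness of AD

### 3.1 Traces

**Definition 5 (trace).** Fix $\mathbf r\in\mathbb R^n$. *Symbolic reduction* $\leadsto_{\mathbf r}$ applies, in arbitrary contexts, the three structural rules and the rule

$$\mathsf{if}(g,T_1,T_2)\leadsto_{\mathbf r}T_{b(g(\mathbf r))},$$

where $g$ is an expression defined at $\mathbf r$, called the *guard* of the step. Function symbols are never evaluated. A *trace* of a program $M$ at $\mathbf r$ is a finite sequence $M\leadsto_{\mathbf r}^*e$ whose *result* $e$ is an expression defined at $\mathbf r$.

No symbolic step introduces a function symbol. Hence the guards and the result of any trace of $M$ belong to $\mathcal E(M)$.

For example, let $\mathsf{ReLU}:=\lambda y.\mathsf{if}(y,0,y)$. At any $r\le0$ we have the trace

$$
(\lambda f.f(fx+1))\,\mathsf{ReLU}\ \leadsto_r^*\ \mathsf{ReLU}(\mathsf{if}(x,0,x)+1)\ \leadsto_r\ \mathsf{ReLU}(0+1)\ \leadsto_r^*\ 0+1,
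$$

with guards $x$ and $0+1$. The two copies of $\mathsf{ReLU}$ take different branches. This complicates the traces of [12], which keep the higher-order shape of the program, but it requires no bookkeeping here.

**Lemma 6 (existence of traces).** *If $[\![M]\!](\mathbf r)=q$, then there is a trace $M\leadsto_{\mathbf r}^*e$ with $e(\mathbf r)=q$.*

*Proof.* Write $T\succ N$ if $N$ contains no inputs and is obtained from $T$ by replacing some disjoint occurrences of expressions with their values at $\mathbf r$. Two properties follow directly.

(a) Let $T\succ N$. If $N$ is a numeral, then $T$ is an expression with value $N$ at $\mathbf r$. Otherwise $T$ and $N$ have the same outermost constructor, and their immediate subterms are related by $\succ$.

(b) If $T\succ N$, $T'\succ N'$ and $y$ is not an input, then $T\{T'/y\}\succ N\{N'/y\}$. This is because $y$ occurs in no expression.

We claim that if $T\succ N\to N'$, then $T'\succ N'$ for some $T'$ with $T'=T$ or $T\leadsto_{\mathbf r}T'$. A term containing a redex is not a numeral, so by (a) we may descend through the context of the step and assume that $N$ is the redex. There are three cases, in each of which (a) gives the shape of $T$.

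- $N$ is a structural redex. Then $T$ is a redex of the same kind, and the two contracta are related by (b).
- $N=\phi(q_1,\dots,q_k)$. Then $T=\phi(e_1,\dots,e_k)$ with $e_i(\mathbf r)=q_i$. So $T$ is an expression with value $N'$ at $\mathbf r$, and we take $T':=T$.
- $N=\mathsf{if}(p,N_1,N_2)$ with $p$ a numeral. Then $T=\mathsf{if}(g,T_1,T_2)$ with $g(\mathbf r)=p$ and $T_i\succ N_i$, and we take $T':=T_{b(p)}$.

Start from $M\succ M\{\mathbf r/\mathbf x\}$ and apply the claim along a reduction $M\{\mathbf r/\mathbf x\}\to^*q$. This gives $M\leadsto_{\mathbf r}^*T\succ q$, and by (a) the term $T$ is an expression with value $q$ at $\mathbf r$. ∎

**Lemma 7 (replay).** *Let $M\leadsto_{\mathbf r}^*e$ be a trace.*

1. *If $\mathbf s\in\mathbb R^n$ is such that every guard $g$ of the trace is defined at $\mathbf s$ and $b(g(\mathbf s))=b(g(\mathbf r))$, then $M\{\mathbf s/\mathbf x\}\to^*e\{\mathbf s/\mathbf x\}$.*
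2. *We have $\mathbf D_{\mathbf r}(M)\to^*\mathbf D_{\mathbf r}(e)$, and hence $\mathit{grad}(M)(\mathbf r)\to^*\mathit{grad}(e)(\mathbf r)$.*

*Proof.* Each clause of $\mathbf D$ places the transforms of the immediate subterms in a fixed context, which has no free variables and binds no new variable around them. Hence $\mathbf D$ sends contexts to contexts, and $\mathbf D(P\{Q/y\})=\mathbf D(P)\{\mathbf D(Q)/y\}$. The same two properties hold, when $y$ is not an input, for the substitution of closed terms for the inputs. So it is enough to examine what the maps $T\mapsto T\{\mathbf s/\mathbf x\}$ and $T\mapsto\mathbf D_{\mathbf r}(T)$ do to a single rule.

Both maps commute with all constructors in the structural rules, so they send structural steps to structural steps. For a conditional step, let $i:=b(g(\mathbf r))$. Since $g\{\mathbf s/\mathbf x\}\to^*g(\mathbf s)$, the hypothesis of (1) gives

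$$\mathsf{if}(g,T_1,T_2)\{\mathbf s/\mathbf x\}\to^*T_i\{\mathbf s/\mathbf x\}.$$

Since $\pi_1\mathbf D_{\mathbf r}(g)\to^*g(\mathbf r)$ by Lemma 4, we also have

$$\mathbf D_{\mathbf r}(\mathsf{if}(g,T_1,T_2))=\mathsf{if}\bigl(\pi_1\mathbf D_{\mathbf r}(g),\mathbf D_{\mathbf r}(T_1),\mathbf D_{\mathbf r}(T_2)\bigr)\to^*\mathbf D_{\mathbf r}(T_i).\qquad∎$$

### 3.2 AD is Sound on Generic Points

**Definition 8 (generic point).** A point $\mathbf r\in\mathbb R^n$ is *generic* for $M$ if every $g\in\mathcal E(M)$ that vanishes at $\mathbf r$ vanishes on a neighborhood of $\mathbf r$.

**Theorem 9 (soundness).** *If $\mathbf r\in{\Downarrow M}$ is generic for the program $M$, then $\mathbf r\in\mathrm d(M)$ and*

$$\mathit{grad}(M)(\mathbf r)\to^*\nabla[\![M]\!](\mathbf r).$$

*Proof.* Take a trace $M\leadsto_{\mathbf r}^*e$ by Lemma 6. Each guard $g$ is defined and has constant sign near $\mathbf r$: by continuity if $g(\mathbf r)\ne0$, and by genericity if $g(\mathbf r)=0$. There are finitely many guards, and $e$ is defined near $\mathbf r$, so Lemma 7(1) gives $[\![M]\!]=e$ on a neighborhood of $\mathbf r$. Thus $\mathbf r\in\mathrm d(M)$, and by Lemmas 7(2) and 4,

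$$\mathit{grad}(M)(\mathbf r)\to^*\mathit{grad}(e)(\mathbf r)\to^*\nabla e(\mathbf r)=\nabla[\![M]\!](\mathbf r).\qquad∎$$

## 4. Unsoundness of AD

For a program $M$, let

$$Z(M):=\bigcup\{\,g^{-1}(0)\mid g\in\mathcal E(M),\ g\text{ nonzero}\,\}.$$

**Theorem 10 (Mazza and Pagani).** *Let the primitives be admissible. For every program $M$ and both modes of AD, $\mathrm{Fail}(M)$ is a quasivariety and has measure zero. More precisely, $\mathrm{Fail}(M)\subseteq Z(M)$.*

*Proof.* By Theorem 9, a point $\mathbf r\in\mathrm{Fail}(M)$ is not generic. So some $g\in\mathcal E(M)$ vanishes at $\mathbf r$ but on no neighborhood of $\mathbf r$. The domain of $g$ is open, so $g$ is nonzero and $\mathbf r\in Z(M)$. Since $\mathcal E(M)$ is countable and expressions denote basic functions, $Z(M)$ is a quasivariety. By admissibility it has measure zero. ∎

This completes the proof of the main result. The rest of the section shows that convention (D) costs no generality.

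The convention cannot simply be dropped. Take as primitives the polynomials, a unary $\phi$ with domain $\{0\}$ and value $0$, and a nowhere defined unary $\psi$, with $\partial_1\phi=\partial_1\psi=\psi$. All basic functions are restrictions of polynomials, so these primitives are admissible. The program $\phi(0)$ denotes a constant function, yet forward mode gets stuck on $\psi(0)\cdot0$ at every input.

The theorem can therefore fail already for expressions. This is the only way in which it can fail.

**Proposition 11.** *Let the primitives be admissible, without assuming (D). For every program $M$,*

$$\mathrm{Fail}(M)\subseteq Z(M)\cup\bigcup_{e\in\mathcal E(M)}\mathrm{Fail}(e).$$

*Hence the failure sets of all programs are quasivarieties if and only if those of all expressions are. In particular, Theorem 10 holds whenever AD is correct on expressions, as it is taken to be in [12].*

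*Proof.* Lemmas 6 and 7 remain valid. They use only the first assertion of Lemma 4, which follows by induction from

$$\pi_1\mathbf D_{\mathbf r}(\phi(e_1,\dots,e_k))\to^*\phi(\pi_1\mathbf D_{\mathbf r}(e_1),\dots,\pi_1\mathbf D_{\mathbf r}(e_k)).$$

Let $\mathbf r\in\mathrm{Fail}(M)\setminus Z(M)$ and take a trace $M\leadsto_{\mathbf r}^*e$. Each guard is continuous on its domain, and either does not vanish at $\mathbf r$ or vanishes wherever it is defined. So $\mathbf r$ has a neighborhood $U\subseteq{\Downarrow M}$ on which each guard, where defined, selects the same branch as at $\mathbf r$.

For $\mathbf s\in U$, Lemma 6 gives a trace $M\leadsto_{\mathbf s}^*e'$ with $e'(\mathbf s)=[\![M]\!](\mathbf s)$. A guard common to the two traces selects the same branch in both. Both traces are therefore reductions in one rewriting system, in which the inputs are read as constants. Its rules are the structural ones and a single rule $\mathsf{if}(g,T_1,T_2)\to T_i$ for each guard $g$ of either trace. This system is orthogonal and expressions are normal in it, so $e=e'$ by Proposition 2.

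Thus $[\![M]\!]=e$ on $U$, so $\mathbf r\in\mathrm d(e)$ and the two gradients at $\mathbf r$ agree. Since $\mathit{grad}(M)(\mathbf r)\to^*\mathit{grad}(e)(\mathbf r)$ by Lemma 7(2), we conclude that $\mathbf r\in\mathrm{Fail}(e)$. ∎

## 5. Discussion and Perspectives

We assume (D) again.

**An explicit exceptional set.** The set $Z(M)$ depends only on which function symbols occur in $M$. Suppose that these are addition, multiplication and numerals $c_1,\dots,c_l$. Then every $g\in\mathcal E(M)$ is a polynomial over $\mathbb Z[c_1,\dots,c_l]$. Hence AD is correct at every point of $\Downarrow M$ whose coordinates are algebraically independent over $\mathbb Q(c_1,\dots,c_l)$. With one input and rational constants, AD can fail only at algebraic numbers.

**Points of non-differentiability.** Theorem 9 has differentiability as a conclusion, so it also gives ${\Downarrow M}\setminus\mathrm d(M)\subseteq Z(M)$. Almost-everywhere differentiability, as studied in [5, 11], and almost-everywhere correctness of AD thus come from the same argument.

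**Analytic primitives.** Primitives that are analytic on open sets need not be admissible, because compositions can have disconnected domains. With the square root defined for positive arguments, $\sqrt{x\cdot x}-x$ vanishes exactly for $x>0$. Theorem 9 does not use admissibility, and it still gives the measure-zero bound for such primitives. Indeed, a non-generic point is a zero of some $g\in\mathcal E(M)$ lying in a connected component of the domain of $g$ on which $g$ is nonzero. There are countably many such components, and a nonzero analytic function on a connected open set has a zero set of measure zero [13].

**Strategies and Jacobians.** A reduction strategy, such as call-by-value, computes a restriction of $[\![M]\!]$. Whenever it evaluates $\mathit{grad}(M)(\mathbf r)$ to a vector, confluence shows that unrestricted reduction yields the same vector. The bound therefore holds for every strategy under which $\mathit{grad}(M)$ yields a vector wherever the computed function is differentiable, which is the condition of [12, Proposition 10]. For a term $M$ of type $\mathsf R^m$, Theorem 10 applies to each $\pi_iM$, that is, to each row of the Jacobian.
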